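# A short proof that 𝔡𝔢𝔠 < 𝔡 in the Miller model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Steprāns proved that in the Miller model every function of Baire class 1, and indeed every Borel function, decomposes into $\aleph_1$ continuous functions, although $\mathfrak d=\aleph_2$. We prove this by one fusion of the kind used for iterated Sacks forcing, with finitely many pieces at each step. Only certain pieces, called free, have to be separated from the others. A direct recursion then makes the generic filter pass through free pieces infinitely often.

## 1. Introduction

Let $\mathfrak{dec}$ be the least cardinal $\kappa$ such that every real function of Baire class 1 is the union of $\kappa$ continuous partial functions. Cichoń, Morayne, Pawlikowski and Solecki [3] proved that $\operatorname{cov}(\mathcal M)\le\mathfrak{dec}\le\mathfrak d$, where $\mathcal M$ is the meager ideal. Steprāns [8] showed that the first inequality is consistently strict. Shelah and Steprāns [7] did the same for the second.

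Write $\mathbb P_\alpha$ for the countable support iteration of Miller forcing of length $\alpha$. For a generic filter $G$, write $G_\gamma$ for its restriction to $\mathbb P_\gamma$.

**Theorem A** (Shelah–Steprāns). *Let $V\models\mathrm{CH}$ and let $G$ be $\mathbb P_{\omega_2}$-generic over $V$. In $V[G]$, the domain of every Borel function between Polish spaces can be partitioned into at most $\aleph_1$ Borel sets on each of which the function is continuous. In particular, $\mathfrak{dec}=\aleph_1<\aleph_2=\mathfrak d$.*

It follows quickly from the next statement, which for real numbers is implicit in [7].

**Theorem B.** *Let $X,Y$ be Polish spaces coded in $V$, and let $G$ be $\mathbb P_\alpha$-generic over $V$. In $V[G]$, let $x\in X$ and $y\in Y$, and suppose that $x\notin V[G_\gamma]$ for all $\gamma<\alpha$. Then $y=f(x)$ for some continuous function $f$, coded in $V$, from a $G_\delta$ subset of $X$ to $Y$.*

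**The earlier proof.** The only earlier proof I know is that of [7]. It has four components:

1. strongly generic conditions over countable elementary submodels, obtained by reworking the proof that properness is preserved;
2. a translation between conditions and "large" closed subsets of countable powers of $\omega^\omega$;
3. a Ramsey-type lemma giving discrete images for injections $\omega^n\to[0,1]$;
4. a further fusion of large closed sets, which turns the map reading $x$ into a homeomorphism.

The chief difficulty, as the authors explain, is that each of their fusion steps must decide infinitely much information.

**What is new.** The contribution here is the proof, which uses none of these four components. We index the pieces of a Miller tree by *binary* strings, so that each fusion step concerns finitely many pieces. A piece whose address ends in $1$ can be shrunk arbitrarily, as in Sacks forcing. A piece whose address ends in $0$ can be shrunk provided its stem is kept. Call a piece of an iterated condition *free* if all its addresses end in $1$. The proof rests on two observations:

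- The values of $x$ on a free piece can be separated by an open set from its values on all the other pieces (Lemma 5).
- The generic filter can be made to pass through free pieces infinitely often (Lemma 6).

Thus we never have to separate two non-free pieces.

The remaining tools are standard. The notation and the amalgamation of pieces follow Baumgartner and Laver [2]. Separating the values of a name on different pieces is modelled on Miller's argument for iterated Sacks forcing [5]. Deciding a statement while keeping stems goes back, for tree forcings, to Laver [4] and Miller [6]. We prove all the versions we need.

**Background used.** Besides the basic theory of iterated forcing and absoluteness, we quote only $\mathfrak{dec}\ge\aleph_1$ from [3] and the following textbook facts [1, 6].

- Each $\mathbb P_\alpha$ is proper. Hence every countable set of ground model objects in the extension is covered by a countable set of $V$.
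- Under CH, $\mathbb P_{\omega_2}$ preserves cardinals and forces $\mathfrak d=\aleph_2$. Every real of the extension lies in some $V[G_\delta]$ with $\delta<\omega_2$, and these intermediate models satisfy CH.

## 2. Binary pieces of a Miller tree

A *Miller tree* is a nonempty tree $T\subseteq\omega^{<\omega}$ in which every node has one or infinitely many immediate successors, and every node extends to a node of the second kind, called a splitting node. The *stem* of $T$ is its shortest splitting node, and $[T]$ is its set of branches. Miller forcing is the set of these trees, ordered by inclusion.

Let $t$ be the first immediate successor of the stem of $T$, in the order of last entries. Put
$$T_1=\{u\in T: u\subseteq t\text{ or }t\subseteq u\},\qquad T_0=\{u\in T:t\not\subseteq u\}.$$
Both are Miller trees, $T_0$ has the same stem as $T$, and $[T]$ is the disjoint union of $[T_0]$ and $[T_1]$.

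For binary strings define $T_\emptyset=T$ and $T_{si}=(T_s)_i$. Thus $T_1,T_{01},T_{001},\dots$ are the parts of $T$ through the first, second, third, … successors of the stem. As for Sacks forcing, define
$$S\le_n T\iff S_s\subseteq T_s\text{ for all }s\in2^n.$$
These relations are transitive, and $S\le_{n+1}T$ implies $S\le_nT$. For $m\in[T]$ let
$$a(m,T)=\{n\ge1: m\in[T_s]\text{ for some }s\in2^n\text{ ending in }1\}.$$
For $m\notin[T]$ put $a(m,T)=\emptyset$.

**Lemma 1.**

(a) *Let $n\ge1$, $s\in2^n$, and let $R\subseteq T_s$ be a Miller tree. Suppose that $s$ ends in $1$, or that $R$ has the same stem as $T_s$. Then $T_s$ can be replaced by $R$: there is a Miller tree $S$ with $S_s=R$ and $S_{s'}=T_{s'}$ for all other $s'\in2^n$.*

(b) *If $T^{n+1}\le_nT^n$ for all $n\ge k$, then there is a Miller tree $T$ with $T\le_nT^n$ for all $n\ge k$.*

(c) *Let $A\subseteq\omega\setminus\{0\}$ be infinite and let $k<\omega$. Every Miller tree $T$ has a Miller subtree $S$ such that, for all $m\in[S]$, the set $a(m,T)$ is contained in $A$ and contains the first $k$ elements of $A$.*

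*Proof.* (a) For $n=1$ take $S=R\cup T_{1-s}$. This tree has the same stem as $T$ and the same first successor of the stem, so its two pieces are as required. For a longer string $s=ui$, apply the case $n=1$ to $T_u$. The result has the same stem as $T_u$, so by induction it can replace $T_u$ in $T$.

(b) If $S\le_nT$ and $|s|<n$, then $[S_s]\subseteq[T_s]$ meets both $[T_{s0}]$ and $[T_{s1}]$, so $S_s$ and $T_s$ have the same stem. Hence the stem of $T^n_s$ has an eventual value $t_s$ as $n\to\infty$.

We have $t_{s0}=t_s$, and $t_{s1},t_{s01},t_{s001},\dots$ properly extend $t_s$ with strictly increasing next entries. Therefore the initial segments of the nodes $t_s$ form a Miller tree $T$, and $T_s$ consists of the initial segments of the $t_u$ with $u\supseteq s$. If $|s|=n\ge k$ and $u\supseteq s$, then $t_u\in T^l_s\subseteq T^n_s$ for large $l$. So $T\le_nT^n$.

(c) Suppose that $m$ takes the $j_1$-th, $j_2$-th, … successor at the successive splitting nodes of $T$ along it, counting from $1$. Then $a(m,T)=\{j_1,\ j_1+j_2,\ \dots\}$. At the first $k$ splitting nodes, keep only the successor that makes the partial sum the next element of $A$. At each later splitting node, keep the infinitely many successors that put the partial sum in $A$. ∎

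## 3. Standard tools for the iteration

A condition $p\in\mathbb P_\alpha$ assigns to each $\beta<\alpha$ a $\mathbb P_\beta$-name $p(\beta)$ for a Miller tree. Outside a countable set, the support of $p$, this tree is $\omega^{<\omega}$. We use the same notation for a name and its value when the generic filter is understood.

We have $q\le p$ if $q{\restriction}\beta\Vdash q(\beta)\subseteq p(\beta)$ for all $\beta$. We identify $p$ and $q$ when $p\le q\le p$. By induction on $\beta$, this holds as soon as $p{\restriction}\beta\Vdash p(\beta)=q(\beta)$ for all $\beta$. For $w\in\mathbb P_\gamma$ with $w\le p{\restriction}\gamma$, let $w\wedge p$ be the condition that agrees with $w$ below $\gamma$ and with $p$ from $\gamma$ on.

Let $m_\beta$ be the Miller real added at coordinate $\beta$. Then
$$p\in G\iff m_\beta\in[p(\beta)]\text{ for all }\beta<\alpha.\tag{1}$$
For the nontrivial direction, any $q$ forcing the right side is below $p$. Otherwise, for some $\beta$, we could extend $q$ so as to send $m_\beta$ through a node of $q(\beta)\setminus p(\beta)$.

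Let $F\subseteq\alpha$ be finite and let $n\ge1$. An *address* is a function $\sigma:F\to2^n$. It is **free** if every $\sigma(\beta)$ ends in $1$. The *piece* $p_\sigma$ is obtained from $p$ by replacing $p(\beta)$ with $p(\beta)_{\sigma(\beta)}$ for each $\beta\in F$. This is an operation on names, so no nodes of the trees need to be decided. By (1), if $p\in G$, then exactly one of the finitely many pieces $p_\sigma$ belongs to $G$.

Write $q\le_{F,n}p$ if $q\le p$ and $q{\restriction}\beta\Vdash q(\beta)\le_np(\beta)$ for all $\beta\in F$. This relation is transitive, and it implies $q_\sigma\le p_\sigma$ for every $\sigma:F\to2^n$. So whatever a piece forces is preserved under $\le_{F,n}$-extension.

Finally, say that $q\le p$ *keeps the stems of $p$ on $F$* if, for each $\beta\in F$, the condition $q{\restriction}\beta$ forces that $q(\beta)$ and $p(\beta)$ have the same stem.

**Lemma 2** (Fusion). *Suppose that $p^{n+1}\le_{F_n,n}p^n$ for all $n\ge1$, where the finite sets $F_n$ increase and their union contains the support of every $p^n$. Then there is $q$ with $q\le_{F_n,n}p^n$ for all $n$.*

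*Proof.* Define $q$ recursively, keeping $q{\restriction}\beta\le p^n{\restriction}\beta$ for all $n$. If $k$ is least with $\beta\in F_k$, then $q{\restriction}\beta$ forces that Lemma 1(b) applies to $(p^n(\beta))_{n\ge k}$. Let $q(\beta)$ name the resulting tree. Outside $\bigcup_nF_n$ let $q(\beta)=\omega^{<\omega}$. ∎

**Lemma 3** (Grafting). *Let $\sigma:F\to2^n$, and let $r\le p_\sigma$ keep the stems of $p_\sigma$ on $\{\beta\in F:\sigma(\beta)\text{ ends in }0\}$. Then there is $q\le_{F,n}p$ such that*

- *$q_\sigma=r$;*
- *$q_\tau=(r{\restriction}\gamma)\wedge p_\tau$ whenever $\tau\ne\sigma$ and $\gamma$ is the least coordinate where they differ.*

*In particular, a free piece can be replaced by any stronger condition.*

*Proof.* Define the name $q(\beta)$ by cases in $V[G_\beta]$.

- If $r{\restriction}\beta\notin G_\beta$, let $q(\beta)=p(\beta)$.
- If $r{\restriction}\beta\in G_\beta$ and $\beta\notin F$, let $q(\beta)=r(\beta)$.
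- If $r{\restriction}\beta\in G_\beta$ and $\beta\in F$, obtain $q(\beta)$ from $p(\beta)$ by replacing $p(\beta)_{\sigma(\beta)}$ with $r(\beta)$, using Lemma 1(a).

Then $q$ has countable support and $q\le_{F,n}p$. Each $r{\restriction}\beta$ forces $q_\sigma(\beta)=r(\beta)$, so $q_\sigma=r$.

Given $\tau$ and $\gamma$, we have $q_\tau{\restriction}\gamma=q_\sigma{\restriction}\gamma=r{\restriction}\gamma$. This condition forces that $q_\tau(\gamma)=p_\tau(\gamma)$, and that this tree shares no branch with $r(\gamma)$. So for $\beta>\gamma$ the condition $q_\tau{\restriction}\beta$ forces $r{\restriction}\beta\notin G_\beta$, and hence $q_\tau(\beta)=p_\tau(\beta)$. ∎

**Lemma 4** (Pure decision). *For every $p\in\mathbb P_\alpha$, finite $F\subseteq\alpha$ and sentence $\varphi$ of the forcing language, some $q\le p$ decides $\varphi$ and keeps the stems of $p$ on $F$.*

*Proof.* We use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\gamma=\min F$. Let $E$ be the set of $r\le p$ that decide $\varphi$ and keep the stems of $p$ on $F\setminus\{\gamma\}$. Applying the induction hypothesis to $v\wedge p$, for each $v\le p{\restriction}(\gamma+1)$, shows that $\{r{\restriction}(\gamma+1):r\in E\}$ is dense below $p{\restriction}(\gamma+1)$.

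Consequently $p{\restriction}\gamma$ forces the following. For each immediate successor $t$ of the stem of $p(\gamma)$, there is $r^t\in E$ such that $r^t{\restriction}\gamma\in G_\gamma$ and the stem of $r^t(\gamma)$ extends $t$. For $t$ in some infinite set $K$, the conditions $r^t$ all decide $\varphi$ in the same way.

Fix names for these objects. By properness, choose $w\le p{\restriction}\gamma$ that determines this common decision and forces $\{r^t:t\in K\}\subseteq E_0$, where $E_0\subseteq E$ is a countable set in $V$. Put $q{\restriction}\gamma=w$. When $w\in G_\gamma$, put
$$q(\gamma)=\bigcup_{t\in K}r^t(\gamma),\qquad q(\beta)=r^t(\beta)\ \text{ if }\beta>\gamma,\ t\in K\text{ and }t\subseteq m_\gamma .$$
In all other cases put $q(\beta)=p(\beta)$. The support of $q$ is countable because $E_0$ is.

The condition $w$ forces that $q(\gamma)$ is a Miller subtree of $p(\gamma)$ with the same stem. Suppose that $\gamma<\beta\le\alpha$ and $q{\restriction}\beta\in G_\beta$. Then exactly one $t\in K$ is an initial segment of $m_\gamma$, and $r^t{\restriction}\beta\in G_\beta$ by (1). As $r^t\in E$, the cases $\beta<\alpha$ show that $q\le p$ and that $q$ keeps the stems of $p$ on $F$. The case $\beta=\alpha$ shows that $q$ decides $\varphi$. ∎

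## 4. Free pieces

Fix a Polish space $X$ coded in $V$, with a complete metric and a countable base of open balls.

**Lemma 5** (Separation). *Suppose that $p\in\mathbb P_\alpha$ forces $\dot x\in X$ and $\dot x\notin V[G_\gamma]$ for all $\gamma<\alpha$. Let $\sigma:F\to2^n$ be free. Then there are $q\le_{F,n}p$ and an open set $U$ coded in $V$ such that*
$$q_\sigma\Vdash\dot x\in U,\qquad q_\tau\Vdash\dot x\notin U\quad\text{for all addresses }\tau\ne\sigma .$$

*Proof.* It suffices to handle one $\tau$, since we can then handle them in turn and intersect the finitely many open sets. Let $\gamma$ be the least coordinate where $\sigma$ and $\tau$ differ. Thus $p_\sigma{\restriction}\gamma=p_\tau{\restriction}\gamma$.

*Step 1: find two options for $\sigma$.* We claim that there are $r^0,r^1\le p_\sigma$ with a common restriction $w$ to $\gamma$, and disjoint basic open sets $U^0,U^1$, such that $r^i\Vdash\dot x\in U^i$.

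Take a generic $G\ni p_\sigma$ and let $x=\dot x^G$. Consider the family of basic open sets that are forced to contain $\dot x$ by some $r\le p_\sigma$ with $r{\restriction}\gamma\in G_\gamma$. This family belongs to $V[G_\gamma]$ and includes all basic neighbourhoods of $x$. If every two of its members met, then $x$ would lie in the closure of each member. Choosing members with diameters tending to $0$, we could then compute $x$ in $V[G_\gamma]$. So two members are disjoint. Take conditions witnessing their membership, and replace their restrictions to $\gamma$ by a common extension $w$. This proves the claim.

*Step 2: make $\tau$ avoid one option.* By Lemma 4, choose $r\le w\wedge p_\tau$ that decides "$\dot x\in U^0$" and keeps the stems of $p_\tau$ on $\{\beta\in F:\beta\ge\gamma\}$. Then $r\Vdash\dot x\notin U^i$ for some $i<2$.

Below $\gamma$, the address $\tau$ agrees with the free address $\sigma$, so no stems need to be kept there. Lemma 3, applied at $\tau$, therefore gives $p'\le_{F,n}p$ with
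$$p'_\tau=r,\qquad p'_\sigma=(r{\restriction}\gamma)\wedge p_\sigma .$$

*Step 3: give that option to $\sigma$.* Since $r{\restriction}\gamma\le w$, the condition $(r{\restriction}\gamma)\wedge r^i$ is below both $r^i$ and $p'_\sigma$. As $\sigma$ is free, Lemma 3 gives $q\le_{F,n}p'$ with $q_\sigma\le r^i$. Also $q_\tau\le p'_\tau=r$. So $q$ and $U=U^i$ work. ∎

**Lemma 6** (Synchronization). *Let $p\in\mathbb P_\alpha$, and let $F_1\subseteq F_2\subseteq\cdots$ be finite subsets of $\alpha$. Then some $q\le p$ forces that, for infinitely many $n$, there is a free $\sigma:F_n\to2^n$ with $p_\sigma\in G$.*

*Proof.* In the extension, put $a_\xi=a(m_\xi,p(\xi))$ for $\xi<\alpha$, and
$$A_\beta=\{n\ge1: n\in a_\xi\text{ for all }\xi\in F_n\cap\beta\}\qquad(\beta\le\alpha).$$
Then $A_\beta\in V[G_\beta]$. The sets $A_\beta$ decrease from $A_0=\omega\setminus\{0\}$, and at a limit ordinal each is the intersection of its predecessors. By (1), it suffices to force that $A_\alpha$ is infinite.

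For $\beta\in\bigcup_nF_n$, let $k(\beta)$ be the least $n$ with $\beta\in F_n$. If $A_\beta$ is infinite, let $q(\beta)$ be the subtree of $p(\beta)$ given by Lemma 1(c) for $A_\beta$ and $k(\beta)$. In all other cases, and for all other $\beta$, let $q(\beta)=p(\beta)$. This defines a condition $q\le p$.

Suppose that $q\in G$. We show by induction that every $A_\beta$ is infinite.

Let $A_\beta$ be infinite, with $\beta<\alpha$. If $\beta\notin\bigcup_nF_n$, then $A_{\beta+1}=A_\beta$. Otherwise $a_\beta\subseteq A_\beta$, and hence $a_\beta\subseteq A_{\beta+1}$. So $A_{\beta+1}$ is infinite, and it contains the first $k(\beta)$ elements of $A_\beta$.

Let $\lambda\le\alpha$ be a limit ordinal and let $k\ge1$. Choose $\beta<\lambda$ with $F_k\cap\lambda\subseteq\beta$. For $\beta\le\xi<\lambda$ we have $\xi\notin F_k$, so the step from $A_\xi$ to $A_{\xi+1}$ keeps the first $k$ elements. Hence the first $k$ elements of $A_\beta$ all survive to $A_\lambda$. Since $k$ was arbitrary, $A_\lambda$ is infinite. ∎

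## 5. Proofs of the theorems

**Proof of Theorem B.** Let $d$ be a complete metric on $Y$ coded in $V$, and let $p$ force the hypotheses about $\dot x$ and $\dot y$. By density, it suffices to find $q\le p$ and a suitable $f$ with $q\Vdash f(\dot x)=\dot y$.

Starting from $p^1=p$, we build conditions $p^{n+1}\le_{F_n,n}p^n$. The increasing finite sets $F_n$ are chosen by the usual bookkeeping, so that they exhaust the supports.

At step $n$, treat the finitely many free addresses $\sigma:F_n\to2^n$ in turn, taking $\le_{F_n,n}$-extensions. First use Lemma 3 to make the piece at $\sigma$ force $d(\dot y,y_{n,\sigma})<1/n$, for some point $y_{n,\sigma}\in Y$ of the ground model. Then use Lemma 5 to separate this piece from all the others by an open set $U_{n,\sigma}$.

Let $p^\infty$ be given by Lemma 2. For every $n$ and every free $\sigma:F_n\to2^n$, it forces
$$\dot x\in U_{n,\sigma}\iff p^\infty_\sigma\in G,\qquad\text{and}\qquad p^\infty_\sigma\in G\implies d(\dot y,y_{n,\sigma})<1/n .$$
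Let $q\le p^\infty$ be given by Lemma 6. In $V$, list the triples $(U_{n,\sigma},y_{n,\sigma},1/n)$ as $(U_j,y_j,\varepsilon_j)_{j<\omega}$, with one entry for each pair $(n,\sigma)$. Then $\varepsilon_j\to0$, and $q$ forces
$$\dot x\in U_j\text{ for infinitely many }j,\quad\text{and}\quad d(\dot y,y_j)<\varepsilon_j\text{ whenever }\dot x\in U_j.\tag{2}$$

Let $D$ be the set of $z\in X$ such that

- $z\in U_j$ for infinitely many $j$, and
- $d(y_i,y_j)\le\varepsilon_i+\varepsilon_j$ whenever $z\in U_i\cap U_j$.

The first requirement defines a $G_\delta$ set and the second a closed set, so $D$ is $G_\delta$. For $z\in D$, the points $y_j$ with $z\in U_j$ form a Cauchy sequence. Let $f(z)$ be its limit. Then $d(f(z),y_j)\le\varepsilon_j$ for all $z\in D\cap U_j$, so $f$ is continuous on $D$. Both $D$ and $f$ are coded in $V$. By (2), $q$ forces $\dot x\in D$ and $f(\dot x)=\dot y$. ∎

**Corollary 7.** *Let $X,Y$ be Polish spaces coded in $V$, let $G$ be $\mathbb P_\xi$-generic over $V$, and let $H:X\to Y$ be a Borel function coded in $V[G_\delta]$, where $\delta\le\xi$. Then every $x\in X$ in $V[G]$ belongs to a Borel set $B$, coded in $V[G_\delta]$, such that $H{\restriction}B$ is continuous.*

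*Proof.* Let $\alpha$ be least with $x\in V[G_\alpha]$. If $\alpha\le\delta$, take $B=\{x\}$. Otherwise $H(x)\in V[G_\alpha]$ by absoluteness. Theorem B, applied to $G_\alpha$, gives a continuous $f$ coded in $V$ with $f(x)=H(x)$. Take $B=\{z\in\operatorname{dom}f:f(z)=H(z)\}$. ∎

**Proof of Theorem A.** Every Polish space is homeomorphic to a $G_\delta$ subset of the Hilbert cube. After extending the given function by a constant, we may therefore assume that it is a Borel map $H$ from the Hilbert cube to itself. It is coded in $V[G_\delta]$ for some $\delta<\omega_2$, and that model has only $\aleph_1$ Borel codes.

By Corollary 7, the cube is covered by Borel sets $B_\eta$, for $\eta<\omega_1$, on each of which $H$ is continuous. The Borel sets $B_\eta\setminus\bigcup_{\zeta<\eta}B_\zeta$ give the required partition. Thus $\mathfrak{dec}\le\aleph_1$. The facts $\mathfrak{dec}\ge\aleph_1$ and $\mathfrak d=\aleph_2$ were quoted in Section 1. ∎

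**Remarks on the statements in [7].** The case $\delta=0$ of Corollary 7 is the key Lemma 2.1 of [7], for $H$ coded in $V$. The arXiv version words that lemma with $H$ arbitrary in $V[G]$ and $B$ coded in $V$. That wording needs the adjustment made in Corollary 7. Indeed, if $x\notin V$ and $H$ is the characteristic function of $\{x\}$, then $x$ would be isolated in $B$, whereas isolated points of Borel sets coded in $V$ belong to $V$. This does not affect Theorem A. The closing remark of [7], that its method adapts to Laver forcing, concerns a different model and is not treated here.

## References

1. T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
2. J. E. Baumgartner and R. Laver, Iterated perfect-set forcing, *Ann. Math. Logic* 17 (1979), 271–288.
3. J. Cichoń, M. Morayne, J. Pawlikowski and S. Solecki, Decomposing Baire functions, *J. Symbolic Logic* 56 (1991), 1273–1283.
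4. R. Laver, On the consistency of Borel's conjecture, *Acta Math.* 137 (1976), 151–169.
5. A. W. Miller, Mapping a set of reals onto the reals, *J. Symbolic Logic* 48 (1983), 575–584.
6. A. W. Miller, Rational perfect set forcing, in *Axiomatic Set Theory*, Contemp. Math. 31, Amer. Math. Soc., 1984, 143–159.
7. S. Shelah and J. Steprāns, Decomposing Baire class 1 functions into continuous functions, *Fund. Math.* 145 (1994), 171–180; arXiv:math/9401218.
8. J. Steprāns, A very discontinuous Borel function, *J. Symbolic Logic* 58 (1993), 1268–1283.
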